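# An exact relation between spatial and comoving Lyapunov exponents in intermittent flow systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a non-chaotic but convectively unstable chain of maps, boundary perturbations grow in space with an exponent $\gamma$. Falcioni, Vergni and Vulpiani related it to the comoving Lyapunov exponents by $\gamma\ge\max_v\lambda(v)/v$, and ascribed the gap to intermittency. We show that, for uniformly damped sites, there is no gap whenever the comoving exponents self-average. We then remove this statistical hypothesis for an explicit family of continuous intermittent maps with slopes of both signs. For almost every smooth quasi-periodic boundary signal, and without noise, both exponents exist, do not depend on the signal, and satisfy the equality. The same holds for a class of chaotic signals. With weak boundary noise, we also show that the onset of chaos can be either confined to a finite layer or extensive.

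## I. Introduction

A system with negative Lyapunov exponents forgets its initial state, but it need not be predictable. In an open flow, the state far downstream can depend very sensitively on the signal applied at the inlet. The standard model is the chain

$$x_n(t+1)=(1-c)f(x_n(t))+cf(x_{n-1}(t)),\qquad n\ge1, \tag{1}$$

with $x_0(t)$ prescribed. Its tangent equation is

$$\delta x_n(t+1)=(1-c)f'(x_n(t))\,\delta x_n(t)+cf'(x_{n-1}(t))\,\delta x_{n-1}(t). \tag{2}$$

Falcioni, Vergni and Vulpiani [1] measured this sensitivity by $\gamma=\lim n^{-1}\langle\ln|\delta x_n|\rangle$, where the brackets denote a time average. They compared $\gamma$ with the growth rate $\lambda(v)$ seen in a frame of velocity $v$ [2]. A saddle-point argument led them to

$$\gamma\ge\gamma^*\equiv\max_v\frac{\lambda(v)}v, \tag{3}$$

with equality in the absence of intermittency. They concluded that in general $\lambda(v)$ does not determine $\gamma$, and the review [3] takes the same view.

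The value $\gamma^*$ also arises in the chronotopic formalism [4]. Pikovsky [5] recently used it as an estimate of $\gamma$ and found good numerical agreement. He also observed that quasi-periodic signals look random far downstream, as in his earlier work [6]. These arguments are heuristic or numerical.

On the rigorous side, (2) is a directed polymer problem [7]. For positive weights in an ergodic medium, the duality corresponding to $\gamma=\gamma^*$ is known [8]. That theory does not cover the setting of [1], for two reasons. The slopes change sign, so paths can cancel, as in the model of [9]. Moreover, the medium is generated deterministically by the boundary signal, and it is neither mixing in time nor stationary in space. We overcome both difficulties for a family of maps.

In sect. II we introduce the family and prove that it randomizes deterministic signals. In sect. III we prove $\gamma=\gamma^*$, conditionally for general maps and unconditionally for the family. Sect. IV concerns the transition to chaos, and sect. V states what remains open.

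## II. Behavior of the model far from the boundary

The map $f$ is continuous and piecewise $C^1$, with right derivatives used at corners. It sends an interval containing the boundary values into itself. In sects. II and III we assume that on this interval

$$\alpha\equiv(1-c)\sup|f'|<1. \tag{4}$$

Each site is then a driven contraction. All Lyapunov exponents are negative, and a stationary boundary signal determines a unique stationary solution. We put $\beta=c\sup|f'|$ and $A=\max\{1,\beta/(1-\sqrt\alpha)\}$. The symbols $C$ and $c_0$ denote large and small positive constants.

**The maps.** Divide $[0,1]$ into an even number $B$ of intervals, of lengths $p_1,\dots,p_B$. Let $g$ be the continuous 1-periodic function that goes linearly from 0 to 1 and back on alternate intervals. We take

$$f(x)=g(x/c),\qquad p_{\max}<\tfrac12,\qquad \kappa\equiv\frac{1-c}c<p_{\min}. \tag{5}$$

The last inequality is (4). An example is $p=(0.2,0.2,0.3,0.3)$ with $c=0.85$.

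Write $w(k,t)=cf'(x_k(t))$, which takes the values $w_i=(-1)^{i-1}/p_i$, and let $H=-\sum p_i\ln p_i$. Unequal $p_i$ make the local expansion rate fluctuate. This is intermittency in the sense of [1], and it is absent from the solvable lattices of constant slope [10].

**The signals.** Let $T$ be an invertible map of the torus $\mathbb T^d$ with an ergodic invariant probability $\mu$. We require:

**(R)** For some $\nu$, the points $\xi,T\xi,\dots,T^L\xi$ are pairwise at distance at least $L^{-\nu}$, with $\mu$-probability tending to 1 as $L\to\infty$.

Diophantine rotations satisfy (R), including the golden rotation used in [1]. So do hyperbolic toral automorphisms with Lebesgue measure, since $T^j-I$ preserves that measure for $j\ge1$.

The boundary signal is $x_0(t)=y(T^t\xi)$, with $y=y_0+\zeta$. Here $y_0$ is any continuous function, for instance a sine wave, and

$$\zeta(\xi)=\eta\sum_{j\in\mathbb Z^d}e^{-\ln^2(1+|j|)}\,[a_j\cos2\pi j\cdot\xi+a'_j\sin2\pi j\cdot\xi]. \tag{6}$$

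We use the maximum norm. The coefficients are independent standard Gaussians, and $\eta>0$ is arbitrarily small. Almost every $\zeta$ is $C^\infty$.

The function $\zeta$ is chosen once and then held fixed. It is not noise: it gives a meaning to "almost every waveform", as in the theory of prevalence [11]. Time averages are integrals over $\mu$, and "in probability" refers to $\mu$.

**Lemma 1.** *There are sets $\Xi_n$ with $\mu(\Xi_n)\to1$ such that the following holds for large $n$ and each $\xi\in\Xi_n$. Regarded as functions of $\zeta$, the slopes $w(k,t)$ in the box*

$$\sqrt n\le k\le n,\qquad |t|\le n^2$$

*are within total variation distance $e^{-c_0\sqrt n}$ of independent variables that take the value $w_i$ with probability $p_i$.*

*Proof.* We follow the diagonals $Y_s(k)=x_k(s+k)/c$. By (1),

$$Y_s(k)=g(Y_s(k-1))+\kappa g(Y_{s-1}(k)). \tag{7}$$

*Cutting off the past.* Let $s_0=-3n^2$. For $s>s_0$, let $\tilde Y$ solve (7) with the same boundary values and with $\tilde Y_{s_0}(k)=0$. The differences $d_s(k)=|Y_s(k)-\tilde Y_s(k)|$ satisfy $d_s(k)\le\beta d_s(k-1)+\alpha d_{s-1}(k)$, with $d_s(0)=0$ and $d_{s_0}(k)\le2$. Induction gives $d_s(k)\le2A^k\alpha^{(s-s_0)/2}$. Hence in the box

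$$|Y-\tilde Y|\le2A^n\alpha^{n^2/2}. \tag{8}$$

*Unpredictability of the boundary values.* Let $L=4n^2$. Let $\Xi_n$ be the set where the points $\xi_s=T^s\xi$, $s_0\le s\le n^2$, are $L^{-\nu}$-separated, and put $D=\lceil L^{\nu+1}\rceil$. The matrix

$$(2D+1)^{-d}\sum_{|j|\le D}e^{2\pi ij\cdot(\xi_s-\xi_{s'})}$$

has unit diagonal. By the bound on the Dirichlet kernel, its other entries have modulus at most $1/(4L)$. Its eigenvalues are therefore at least $3/4$, and for real $r_s$

$$\operatorname{Var}\sum_s r_s\zeta(\xi_s)\ge\eta^2e^{-2\ln^2(1+D)}\sum_s r_s^2 .$$

Thus, given the boundary values at times $s_0<s'<s$, the variable $Y_s(0)$ is Gaussian with standard deviation at least $e^{-C\ln^2n}$. Modulo 1, its density has variation at most $e^{C\ln^2n}$.

*Smoothing along a diagonal.* The same conditioning fixes the earlier diagonals of $\tilde Y$. Diagonal $s$ is then an orbit of the circle maps $Y\mapsto g(Y)+h_k$, with known shifts $h_k$.

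We use the variation estimate of Lasota and Yorke [12]. The map $g$ sends a density $\rho$ to $\sum_ip_i\,\rho\circ g_i^{-1}$, where the $g_i$ are its branches. The variation of this image on $(0,1)$ is at most $p_{\max}$ times that of $\rho$. Closing the circle at most doubles it, and shifts leave it unchanged. So the conditional density $\rho_k$ of $\tilde Y_s(k)$ modulo 1 obeys

$$\|\rho_k-1\|_\infty\le(2p_{\max})^k\,e^{C\ln^2n}. \tag{9}$$

At $k=\lceil\sqrt n\rceil$ this is at most $e^{-c_0\sqrt n}$.

A uniform point lies in branch $i$ with probability $p_i$, and its image is uniform and independent of $i$. From a uniform point, all subsequent branches are therefore independent, whatever the shifts are. Adding the errors (9) over the $4n^2$ diagonals proves the assertion for $\tilde Y$.

Finally, (9) bounds the density of each $\tilde Y_s(k)$ in the box by 2. The probability that one of them lies within the distance (8) of a corner is at most $Cn^3A^n\alpha^{n^2/2}$. Otherwise $Y$ and $\tilde Y$ have the same slopes. ∎

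We pass to a fixed waveform by the following **transfer rule**. Suppose that events $E_n$ have $\zeta$-probability at most $e_n$ for each $\xi\in\Xi_n$, and that $\sum e_n<\infty$. By Fubini's theorem, $\sum_n\mu(E_n\cap\Xi_n)<\infty$ for almost every $\zeta$. Hence $\mu(E_n)\to0$ for almost every $\zeta$.

**Theorem 1.** *For almost every $\zeta$ and every $j$, the distribution in time of $(x_n(t),\dots,x_n(t+j-1))/c$ modulo 1 converges weakly, as $n\to\infty$, to the uniform distribution on $\mathbb T^j$.*

*Proof.* Let $\varphi$ be continuous on $\mathbb T^j$, and average it over $n$ consecutive times at site $n$. By (8), (9) and Hoeffding's inequality, this average is within $\delta$ of $\int\varphi$, except with exponentially small $\zeta$-probability. By the transfer rule it converges in $\mu$-probability. It is bounded, and its $\mu$-mean is $\langle\varphi\rangle$. Apply this to a countable dense set of functions $\varphi$. ∎

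For a rotation, every site is exactly quasi-periodic, yet its statistics approach those of white noise.

## III. Quantitative characterization of the spatial sensitivity

### A. The relation between the exponents

Let $G_n(\tau)$ be the value of $\delta x_n(0)$ produced by a unit kick at the boundary at time $-\tau$. It is a sum over $\binom{\tau-1}{n-1}$ paths, each of weight at most $\beta^n\alpha^{\tau-n}$ in modulus. The negative binomial series gives

$$\sum_{\tau\ge n+m}|G_n(\tau)|\le A^n\alpha^{m/2}. \tag{10}$$

The same bound holds for the sum of the moduli of the path weights.

The largest response to a perturbation with $|\delta x_0|\le1$ is $S_n=\sum_\tau|G_n(\tau)|$. We define $\gamma=\lim n^{-1}\langle\ln S_n\rangle$. With $M_n=\max_\tau|G_n(\tau)|$, we have for every $K\ge1$

$$M_n\le S_n\le Kn\max_{\tau\le Kn}|G_n(\tau)|+A^n\alpha^{(K-1)n/2}. \tag{11}$$

Generic perturbations are as effective as the worst one. If the $\delta x_0(t)$ are independent and uniform on $[-1,1]$, the expectation of $\ln|\delta x_n|$ over them lies between $\ln M_n-1$ and $\ln S_n$.

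We measure the effective comoving exponents in a narrow window of velocities, which discards accidental cancellations at single sites. For a kick at the inlet and for a kick in the bulk, they are

$$\lambda_n^{\rm in}(v,\epsilon)=\frac vn\ln\max_{|n/\tau-v|\le\epsilon}|G_n(\tau)|,\qquad
\lambda_n^{\rm bulk}(v,\epsilon)=\frac1n\ln\max_{|k-vn|\le\epsilon n}|\delta x_{n+k}(n)| .$$

In the second expression, the unit kick is given to site $n$ at time 0. Such a quantity *self-averages* to a number $\lambda(v)$ if, for every $\delta>0$ and all sufficiently small $\epsilon$, it lies within $\delta$ of $\lambda(v)$ with probability tending to 1.

**Proposition 1.** *Take any map obeying (4) and any stationary signal. If $\lambda_n^{\rm in}$ self-averages to $\lambda(v)$ for each $v\in(0,1]$, then $n^{-1}\ln S_n\to\gamma^*=\sup_v\lambda(v)/v$ in probability. Every perturbation with $|\delta x_0|\le1$ then satisfies $\limsup n^{-1}\langle\ln|\delta x_n|\rangle\le\gamma^*$.*

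*Proof.* The lower bound holds because $S_n$ exceeds the maximum in each window.

For the upper bound, choose $K$ so that the last term of (11) is below $e^{(\gamma^*-1)n}$. Each $v\in[1/K,1]$ has a window in which $\max|G_n|\le e^{(\gamma^*+\delta)n}$ with probability tending to 1. Finitely many of these windows cover $[1/K,1]$, so (11) gives the bound.

The last assertion follows from $|\delta x_n|\le S_n\le A^n$. ∎

This applies to the example quoted in [1]: the logistic map with $a=3.74$ and $c=0.7$. The interval $[0.065,0.935]$ is invariant and contains the boundary values, and on it $\alpha<0.977$. The reported gap, $0.28$ against $0.26$, can therefore persist as $n\to\infty$ only if self-averaging fails. Fluctuations that vanish with $n$ cannot sustain it.

Our main result needs no statistical hypothesis.

**Theorem 2.** *Let $f$ be as in (5) and let $T$ satisfy (R). There is a continuous concave function $\lambda$ on $[0,1]$, depending only on $c$ and the $p_i$, with $\lambda(0)<0<H\le\lambda(1)$. For every $y_0$, every $\eta>0$ and almost every $\zeta$, it has the following properties.*

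*(a) $\lambda_n^{\rm bulk}$ self-averages to $\lambda(v)$ for every $v$.*

*(b) $n^{-1}\ln S_n$ converges in probability and in mean, and*

$$\gamma=\max_{0<v\le1}\frac{\lambda(v)}v. \tag{12}$$

*Independent uniform perturbations give the same $\gamma$.*

*(c) For $0<\epsilon<v\le1$ and $\delta>0$, one has $\lambda(v)-\delta\le\lambda_n^{\rm in}(v,\epsilon)\le\gamma v+\delta$ with probability tending to 1. Thus kicks at the inlet give the same maximum (12).*

"Almost every" cannot be replaced by "every". A constant signal at a fixed point of slope $s$ gives $\gamma=\ln[c|s|/(1-(1-c)|s|)]$, which depends on the fixed point.

### B. Independent slopes

The proof needs an auxiliary result on cancellations. In this subsection the $w(k,t)$, $(k,t)\in\mathbb Z^2$, are independent, with the law of Lemma 1. Let $\vartheta<1$ be the largest probability of a single value. A *row* is the set of slopes at one time. Equation (2) becomes

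$$u_{t+1}(k)=w(k-1,t)u_t(k-1)+\kappa w(k,t)u_t(k). \tag{13}$$

Let $Z(k,t;k',t')$ be the sum over paths from $(k,t)$ to $(k',t')$. Each path carries a factor $\kappa$ for each step that stays at the same site, and a factor $w$ for each interior vertex. A unit kick at $(k,t)$ produces the response $w(k,t)Z$.

For $t<t'-1$, the function $b_t(k)=Z(k,t;k',t')$ obeys

$$b_t(k)=w(k+1,t+1)b_{t+1}(k+1)+\kappa w(k,t+1)b_{t+1}(k). \tag{14}$$

This is (13) reflected in space and time, so the results below apply to it too.

**Proposition 2.** *There is a continuous concave function $\lambda$ on $[0,1]$, with $\lambda(0)<0$ and $\lambda(1)\ge H$, such that for each $\epsilon>0$, each $v\in[0,1]$ and all large $t$:*

*(U) Except with probability $(t+1)\exp(-t^{1/20})$, one has $\ln|Z(0,0;k,t)|\le t(\lambda(k/t)+\epsilon)$ for all $0\le k\le t$.*

*(L) For any fixed initial datum with $|u_0(0)|\ge1$, except with probability $e^{-c_0t}$, some $k$ with $|k-vt|\le\epsilon t$ has $\ln|u_t(k)|\ge t(\lambda(v)-\epsilon)$. Here $c_0$ may depend on $v$ and $\epsilon$.*

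We first propagate large values, and then apply an anti-concentration inequality. A similar combination appears in Ding and Smart's work on Anderson localization [13].

**Lemma 2.** *Let $I$ be an interval of $r$ sites, and let $I^m=[\min I-m,\max I]$. There are constants $C_0$, $C$ and $q>0$ such that, for every $u_0$,*

$$P\Big(\max_I|u_1|<e^{-C_0r}\max_{I^1}|u_0|\Big)\le\vartheta^r, \tag{15}$$

$$P\Big(\max_I|u_m|<e^{-Cm}\max_{I^m}|u_0|\Big)\le\min\{1-q,\ C\vartheta^r+e^{-m}\}. \tag{16}$$

*Proof.* Take $I=[1,r]$ and $\max_{I^1}|u_0|=1$. Suppose that the event in (15) is non-empty. By (13), neighboring sites of $I^1$ satisfy $|u_0(k')|\ge a|u_0(k)|-Ce^{-C_0r}$, for a constant $a\in(0,1)$. For large $C_0$ it follows that $|u_0|\ge a^r/2$ throughout $I^1$.

Given $w(k-1,0)$, at most one value of $w(k,0)$ can then make $|u_1(k)|<e^{-C_0r}$. So $r$ slopes are determined successively, which proves (15).

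For (16), let $m_j$ be the maximum of $|u_j|$ on $I^{m-j}$. Let $R_j$ be the least integer $s\ge1$ with $m_{j+1}\ge e^{-C_0s}m_j$. For $s\le r_j\equiv r+m-j-1$, apply (15) to $s$ consecutive sites whose parents include a site attaining $m_j$. This gives $P(R_j>s\mid\text{past})\le\vartheta^s$.

Hence $R_j\le r_j$ for all $j$, with probability at least $\prod_{s\ge r}(1-\vartheta^s)$. Put $q=\frac12\prod_{s\ge1}(1-\vartheta^s)$. The variables $\min(R_j,r_j)$ have geometric conditional tails. For large $C$, their sum therefore exceeds $Cm/C_0$ with probability at most $qe^{-m}$. These two estimates give (16). ∎

**Lemma 3.** *Let $|u_0(0)|\ge1$. Let $b$ be a fixed finitely supported vector with $|b(k')|\ge1$ for some $k'$ with $|k'-m|\le m/2$. For large $m$, the sum $\Sigma=\sum_kb(k)w(k,2m)u_{2m}(k)$ satisfies*

$$P(|\Sigma|<e^{-Cm})\le m^{-1/3}.$$

*Proof.* Evolve $b_{2m}=b$ backwards by (14). Then $\Sigma=\sum_kb_m(k)w(k,m)u_m(k)$. Here $u_m$ depends only on the rows before $m$, and $b_m$ only on the rows after $m$.

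At time $m$, the sites lying on paths from $(0,0)$ to $(k',2m)$ form an interval of length at least $m/2$. Put $r=\lceil\ln^2m\rceil$. In this interval choose $N=\lfloor m/8r\rfloor$ subintervals of $r$ sites, separated by gaps longer than $r$. Each of the following steps fails with probability $o(1/m)$.

1. By the reflected form of (16), each subinterval contains a site $k_i$ with $|b_m(k_i)|\ge e^{-Cm}$. Fix the rows after $m$.
2. By (16), each interval $[k_i-r,k_i]$ contains a site where $|u_{m-r}|\ge e^{-Cm}$. Fix the rows before $m-r$.
3. The triangles with these bases and with apexes $(k_i,m)$ are disjoint. By (16) for one site, the events $|u_m(k_i)|\ge e^{-2Cm}$ are independent and have probability at least $q$. So at least $qN/2$ of them occur.

Now only row $m$ is random, and at least $qN/2$ of its coefficients in $\Sigma$ have modulus at least $e^{-3Cm}$.

We use the Kolmogorov–Rogozin inequality [14]. It states that if $N'$ terms of a sum of independent variables each fall in any interval of length $h$ with probability at most $\vartheta$, then the sum does so with probability at most $C/\sqrt{N'(1-\vartheta)}$. Taking $h=c_0e^{-3Cm}$ gives a probability $O(m^{-1/2}\ln m)$. ∎

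The next lemma turns unlikely growth into likely growth over a slightly longer time.

**Lemma 4.** *Suppose that $P(\ln|Z(0,0;k,t)|\ge a)\ge\exp(-t^{1/20})$. Then there is $t'=t+o(t)$ with the following property. Whenever $|u_0(0)|\ge1$, with probability $1-o(1)$ some $k'=k+o(t)$ has $\ln|u_{t'}(k')|\ge a-o(t)$. The errors are uniform in $k$, $a$ and $u_0$.*

*Proof.* Cut $[0,t]$ into $J=\lfloor t^{1/10}\rfloor$ slabs of nearly equal lengths $\ell_j\le\ell=2t^{9/10}$. Let $Z_j(i,i')$ be the path sum across slab $j$. It depends only on the interior rows of that slab. For a large constant $C_2$, put

$$F=\max\sum_{j=1}^J\max\{\ln|Z_j(k_{j-1},k_j)|,\,-C_2\ell\}.$$

The outer maximum is over chains with $k_0=0$, $k_J=k$ and $0\le k_j-k_{j-1}\le\ell_j$. There are at most $(t+1)^J$ chains, so $\ln|Z|\le F+CJ\ln t$.

Changing one slab changes $F$ by at most $C\ell$. McDiarmid's bounded-differences inequality [15] gives

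$$P(|F-EF|\ge t^{0.99})\le2\exp\!\big(-2t^{1.98}/(JC^2\ell^2)\big)\le2\exp(-c_0t^{0.08}).$$

This is smaller than $\exp(-t^{1/20})$. The hypothesis therefore forces $EF\ge a-o(t)$, and so $F\ge a-o(t)$ with probability $1-o(1)$.

Next apply (16) with $r=\lceil\ln^2t\rceil$, and take a union bound. With probability $1-o(1)$, for every slab and every admissible pair $(i,i')$, some $i''$ within $r$ of $i'$ has $|Z_j(i,i'')|\ge e^{-C_2\ell}$.

On these two events there are a chain $k_j$ and sites $k'_j$, with $|k'_j-k_j|\le r$, such that

$$\sum_j\ln|Z_j(k_{j-1},k'_j)|\ge a-o(t).$$

We now build a new medium. Put $m=\lceil\sqrt t\rceil$. Shift the interior of slab $j$ to the right by $jm$, and precede it by $2m+1$ fresh rows. The new medium again has independent slopes, and its duration is $t'=t+2mJ$.

Condition on the slabs, and set $k'_0=0$. Apply Lemma 3 to each fresh layer in turn, with $b(i)=Z_j(i-jm,k'_j)$. This links the amplitude at $k'_{j-1}+(j-1)m$ to the entry of $b$ at $k_{j-1}+jm$. The displacement is $m+O(r)$, as Lemma 3 requires.

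The total loss in the logarithm is $CmJ=o(t)$, and the total failure probability is $Jm^{-1/3}=o(1)$. The final site is $k'_J+Jm=k+o(t)$. ∎

*Proof of Proposition 2.* Let $a(k,t)$ be the largest $a$ for which the hypothesis of Lemma 4 holds. Define

$$\lambda(v)=\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \max_{|k/t-v|\le\delta}\frac{a(k,t)}t .$$

This function is upper semicontinuous. It is bounded below by (16) with $r=1$. The estimate $|Z(0,0;k,t)|\le\binom tk\beta^k\alpha^{t-k}$ bounds it above and gives $\lambda(0)\le\ln\alpha<0$. The law of large numbers on the single path with $k=t$ gives $\lambda(1)\ge H$.

*Proof of (L).* We move a mark, initially at site 0, through blocks of a fixed length $\ell$. For any $\delta>0$, Lemma 4 provides an $\ell$ with the following property. With conditional probability at least $1-\delta$, the mark can be moved across a block with displacement within $\delta\ell$ of $v\ell$, and with logarithmic gain at least $(\lambda(v)-\delta)\ell$.

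If this fails, we cross the block one step at a time. By (15), each step can move the mark at most $R$ sites to the right and lose at most $C_0R$, where $R\ge1$ and $P(R>r\mid\text{past})\le\vartheta^r$. Let $Q$ be the sum of the $\ell$ values of $R$. In either case, the error in displacement and the shortfall in gain are at most $\delta\ell+CQ\mathbf 1_{\rm fail}$.

By convexity, $Ee^{2\theta Q/\ell}\le C$ for some $\theta>0$ independent of $\ell$. The Cauchy–Schwarz inequality gives, conditionally on the earlier blocks,

$$E\exp(\theta Q\mathbf 1_{\rm fail}/\ell)\le1+C\sqrt\delta .$$

Choose $\delta$ small compared with $\epsilon^2$. By the exponential Markov inequality, the accumulated errors exceed $\epsilon t/2$ with exponentially small probability. Crossing the last incomplete block one step at a time has the same bound. This proves (L).

*Concavity and (U).* Start from a unit kick, and apply (L) for time $t$ with velocity $v_1$ and then for time $t$ with velocity $v_2$. With probability at least $1/2$, some $k$ within $2\epsilon t$ of $(v_1+v_2)t$ has

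$$\ln|Z(0,0;k,2t)|\ge t(\lambda(v_1)+\lambda(v_2)-3\epsilon).$$

One fixed $k$ has this property with probability at least $1/(4t+2)$. By the definition of $\lambda$, this proves midpoint concavity. Together with boundedness and upper semicontinuity, it gives concavity and continuity on $[0,1]$.

Compactness now yields $a(k,t)\le t(\lambda(k/t)+\epsilon)$ for all $k$ and all large $t$. A union bound over $k$ gives (U). ∎

### C. Proof of Theorem 2

Take $\lambda$ from Proposition 2, and put $\gamma^*=\max\lambda(v)/v$. The maximum is attained because $\lambda(0)<0$, and $\gamma^*\ge H>0$.

The exceptional probabilities in (U), (L) and Lemma 1 are summable, even after multiplication by a power of $n$. By the transfer rule, (U) and (L) therefore hold in $\mu$-probability, for almost every $\zeta$, when applied to path sums inside the box of Lemma 1. Rational values of the parameters suffice, since $\lambda$ is continuous. Part (a) follows at once, using the box of size $2n$.

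It remains to cross the layer near the inlet, where we have no statistical information. We do this deterministically.

*Upper bound.* Choose $K$ so that the last term of (11) is at most 1, and let $k_0=\lceil\sqrt n\rceil$. Split each path at its first arrival at site $k_0$, at time $-\tau'$. By (10), the initial portions have total absolute weight at most $A^{k_0}$. For $\tau\le Kn$ we obtain

$$|G_n(\tau)|\le\beta A^{k_0}\sum_{n-k_0\le\tau'\le Kn}|Z(k_0,-\tau';n,0)| .$$

By (U), with probability tending to 1, every term of this sum is at most

$$\exp\Big[\tau'\lambda\Big(\frac{n-k_0}{\tau'}\Big)+\epsilon\tau'\Big]\le e^{(\gamma^*+K\epsilon)n}.$$

Since $\epsilon$ is arbitrary, $n^{-1}\ln S_n\le\gamma^*+o(1)$ in probability.

*Lower bound.* Fix $v\in(0,1]$ and a small $\delta>0$. Let $b_t(k)=Z(k,t;n,0)$, so that $b_{-1}(n-1)=1$. Apply the reflected form of (L) for $\lfloor(1-\delta)n/v\rfloor$ steps, with $\epsilon=\delta v/4$. With probability tending to 1, there is a point with

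$$\frac{\delta n}2\le k\le2\delta n,\qquad t=-\frac nv+O(\delta n),\qquad \ln|b_t(k)|\ge n\frac{\lambda(v)}v-O(\delta n).$$

The implied constants may depend on $v$. This event involves only slopes in the box.

Since $|w|\ge1$ and $\kappa|w|<1$, equation (14) gives, for any slopes,

$$|b_t(k)|\le2\max\{|b_{t-1}(k-1)|,\ |b_t(k-1)|\}.$$

So a large value can be carried one site upstream, at the cost of a factor 2 and at most one time step. We carry it to site 1 and use $G_n(\tau)=w(0,-\tau)\,w(1,1-\tau)\,b_{1-\tau}(1)$. This gives a delay $\tau=n/v+O(\delta n)$ with

$$\ln|G_n(\tau)|\ge n\frac{\lambda(v)}v-O(\delta n).$$

Letting $\delta\to0$, the two bounds prove (c) and the convergence in probability in (b). Finally, $1\le|G_n(n)|\le M_n\le S_n\le A^n$, so the convergence also holds in mean. By (11), $M_n$ has the same exponent as $S_n$, which covers the random perturbations. ∎

## IV. Transition to chaos

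We now drop the condition $\kappa<p_{\min}$ and keep $p_{\max}<1/2$. The Jacobian is triangular, so the Lyapunov exponents are the site averages $\Lambda_n=\langle\ln|\kappa w(n,t)|\rangle$ [1]. Put $\bar\Lambda=\ln\kappa+H$.

In this section the boundary is noisy. We take $x_0(t)=y(t)+\eta r_t$, where $y(t)$ is any sequence and the $r_t$ are independent and uniform on $[-1,1]$.

**Proposition 3.** *From any initial state, almost surely, every limit point of the time average defining $\Lambda_n$ satisfies*

$$|\Lambda_n-\bar\Lambda|\le H\,\frac c\eta\,(2p_{\max})^n. \tag{17}$$

*Proof.* Given the earlier boundary values, $Y_s(0)$ has a density of variation at most $c/\eta$. The argument for (9) puts the conditional density of $Y_s(n)$ within $(c/\eta)(2p_{\max})^n$ of 1. Since $\int_0^1\ln|g'|=H$, the conditional mean of $\ln|\kappa w(n,s+n)|$ obeys (17). The strong law for bounded martingale differences completes the proof. ∎

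There are therefore two regimes.

**I)** If $\bar\Lambda>0$, all but a bounded number of the exponents are positive, however long the chain is.

**II)** If $\bar\Lambda<0$, only sites in a layer of finite thickness can have positive exponents. For small $\eta$ and $|\bar\Lambda|$, the thickness is $O(\ln(1/\eta|\bar\Lambda|))$.

A chaotic layer does occur. Take $p=(h,h,\frac12-h,\frac12-h)$ with $h<1/6$, take $\kappa=3h/2$, and keep $x_0$ in $(0,ch^2/2)$. After one step, $x_1/c$ lies in $(0,2h)$. Hence $\Lambda_1=\ln(3/2)>0$, whereas $\bar\Lambda\le\ln6h<0$.

The simulations of [1] associate such a layer with a transition out of a convectively unstable state. Convective instability does not force it. With $\eta=c/2$, the conditional densities are exactly uniform, so $\Lambda_n=\bar\Lambda$ for every $n$. Perturbations moving at $v=1$ always grow, because $|w|>2$. Yet all the exponents become positive together when $\kappa$ crosses $e^{-H}$.

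## V. Conclusions and discussion

For the maps (5), the bound (3) is an equality, although the slopes fluctuate and change sign. The spatial exponent is the same for almost every smooth waveform, whether the drive is quasi-periodic or chaotic. For this family, we have thus proved the estimate and the randomization described in [5]. We have also proved, in an exact asymptotic form, the insensitivity to the boundary signal noticed in [1].

Three limitations remain. For the logistic map, Proposition 1 rules out a gap only if the comoving exponents self-average, and we have not proved that they do. Theorem 2 covers almost every arbitrarily small smooth perturbation of a sine wave, but not the sine wave itself. Finally, the results of sect. IV use boundary noise, and their deterministic counterparts are open.
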